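# Seshadri constants of the canonical bundle: a short proof of the Bauer–Szemberg theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Szemberg classified the Seshadri constants below 1 of the canonical bundle on a minimal surface of general type. We derive their whole classification from one chain of inequalities, using only the genus formula and the Hodge index theorem. Earlier proofs begin with an existence theorem for curves computing Seshadri constants, which we do not need. We also prove their two theorems on very general points directly, and answer the two questions they raised about the classification.

## 1. Introduction

Let $X$ be a smooth complex projective surface whose canonical divisor $K$ is big and nef. A *curve* is reduced and irreducible. The Seshadri constant at $x\in X$ is
$$\varepsilon(K,x)=\inf_{C\ni x}\frac{K\cdot C}{\operatorname{mult}_xC}.$$
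The main theorem of [BS08] is the following.

**Theorem A** ([BS08, Theorem 1]). *Let $x$ be any point of $X$.*

**(a)** *$\varepsilon(K,x)=0$ if and only if $x$ lies on one of the finitely many $(-2)$-curves of $X$.*

**(b)** *If $0<\varepsilon(K,x)<1$, then $\varepsilon(K,x)=(m-1)/m$ for an integer $m\ge2$, and there is a curve $C$ with $\operatorname{mult}_xC=m$ and $K\cdot C=m-1$.*

**(c)** *If $0<\varepsilon(K,x)<1$ and $K^2\ge2$, then either*

- *(i) $\varepsilon(K,x)=1/2$ and $x$ is a double point of a curve $C$ with $p_a(C)=1$ and $K\cdot C=1$, or*
- *(ii) $\varepsilon(K,x)=2/3$ and $x$ is a triple point of a curve $C$ with $p_a(C)=3$ and $K\cdot C=2$.*

**(d)** *If $0<\varepsilon(K,x)<1$ and $K^2\ge3$, then only case (c)(i) is possible.*

The other two theorems of [BS08] concern the value at a very general point, denoted there by $\varepsilon(K,1)$.

**Theorem B** ([BS08, Theorems 2 and 3]). *For all $x$ outside a countable union of curves:*

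**(a)** *If $K^2\ge2$, then $\varepsilon(K,x)>1$.*

**(b)** *If $K^2\ge6$, then $\varepsilon(K,x)\ge2$, with equality if and only if $X$ admits a genus 2 fibration over a smooth curve.*

### Previous proofs

The original proof of Theorem A has three stages.

1. It shows that a Seshadri constant below $\sqrt{K^2}$ is computed by a curve [BS08, Proposition 1.1]. This uses asymptotic Riemann–Roch to produce highly singular pluricanonical divisors, together with [Ba, Lemma 5.2].
2. It determines the degree of that curve, by locating $\varepsilon(K,x)$ in an interval and estimating a square-root bound from [Ba].
3. It applies adjunction and the index theorem, with cases according to the multiplicity.

The simplest later argument I know is that of [BS11, Theorem 4.1]. It proves the analogue of (b) for ample bundles $K+L$ with $L$ nef. It removes stage 2, but still starts from a curve computing the constant, and it does not treat (a), (c) or (d). Szemberg's argument for Picard number one [Sz, Lemma 10] also starts from such a curve, obtained from the Campana–Peternell theorem. For extensions of the resulting lower bound to arbitrary characteristic, and another approach to lower bounds, see [Rö].

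The proof of Theorem B in [BS08] rests on the fibration theorem of Syzdek and Szemberg [SS]. Knutsen, Syzdek and Szemberg [KSS] obtained stronger numerical bounds using equisingular deformation theory.

### What is new

**Theorem A (Section 2).** Our proof needs neither stage 1 nor stage 2. The comparison of adjunction with the index theorem is due to the authors above. We apply it to *every* curve with quotient below 1, as is done for several points in [BS11, Theorem 5.7], where there are only finitely many possible values. Here the list of possible quotients is infinite but increasing, so the infimum is automatically attained. The $(-2)$-curves of (a) and the two types of curve in (c) then appear together, as the equality case of the same chain of inequalities.

**Theorem B (Section 3).** We avoid the theorems of [SS] and [KSS]. We use the inequality of Ein–Lazarsfeld and Xu, and prove it in full by differentiating the equation of a single curve.

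**Two complements (Section 4).** Bauer and Szemberg asked whether all values $(m-1)/m$ occur, and whether case (c)(ii) occurs. Both questions are repeated in [Pr, §6.7], and I know of no earlier answers. We show that $m\le54$ and that (c)(ii) does occur. The proofs of Theorems A and B do not use this section.

## 2. Proof of Theorem A

For a curve $C$ through $x$, write $d=K\cdot C\ge0$ and $m=\operatorname{mult}_xC$. We use two textbook facts [Ha, §§V.1 and V.3].

**(G) Genus formula.** Blowing up $x$ lowers the arithmetic genus of $C$ by $m(m-1)/2$, so
$$m(m-1)\le 2p_a(C)=C^2+d+2.$$

**(H) Hodge index theorem.** Since $K^2\ge1$, the lattice $K^\perp\subset\operatorname{Num}(X)$ is negative definite. Thus $C^2\le d^2/K^2\le d^2$, and $C^2<0$ if $d=0$.

*Proof of Theorem A.* Suppose $\varepsilon(K,x)<1$, and let $C$ be any curve through $x$ with $d<m$. By (H) we have $C^2<d^2+2d$, whether $d>0$ or $d=0$. So (G) gives
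$$d(d+1)\ \le\ m(m-1)\ \le\ 2p_a(C)=C^2+d+2\ <\ (d+1)(d+2).\tag{1}$$
Hence $m=d+1$. Every quotient below 1 therefore belongs to the increasing sequence $0,\frac12,\frac23,\frac34,\dots$, and so there is a smallest one. Let $C$ realise it. Then $\varepsilon(K,x)=d/(d+1)$, which proves (b).

If $d=0$ or $K^2\ge2$, then $C^2<d^2$ by (H). The even number $2p_a(C)$ is then less than $d(d+1)+2$, so both weak inequalities in (1) are equalities:
$$p_a(C)=\frac{d(d+1)}2,\qquad d^2-2=C^2\le \frac{d^2}{K^2}.\tag{2}$$
The last inequality gives $d\le2$ if $K^2\ge2$, and $d\le1$ if $K^2\ge3$. The values $d=1$ and $d=2$ are cases (i) and (ii). This proves (c) and (d).

If $\varepsilon(K,x)=0$, then $d=0$, and (2) says that $C$ is a $(-2)$-curve. Conversely, a $(-2)$-curve has $K\cdot C=0$ by (G), so $\varepsilon(K,\cdot)$ vanishes on it. Distinct $(-2)$-curves intersect non-negatively, so they have distinct classes. The definite lattice $K^\perp$ has only finitely many vectors of square $-2$. This proves (a). ∎

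The proof is valid over any algebraically closed field.

## 3. Proof of Theorem B

The following inequality is due to Ein and Lazarsfeld [EL], and its strict form to Xu [Xu, Lemma 1]. They differentiate the equation of a curve moving in a family. We follow their idea, but use the standard device of differentiating by a derivation of $\mathbb C$, so that no family has to be constructed.

**Lemma 1.** *There is a countable union of curves $Z\subset X$ with the following property. If a curve $C$ has multiplicity $m\ge1$ at a point $x\notin Z$, then $C^2\ge m(m-1)$, and the inequality is strict if $m\ge2$.*

*Proof.* Write $X=X_0\times_k\mathbb C$, where $k\subset\mathbb C$ is a countable algebraically closed field. Let $Z$ be the union of all curves defined over $k$, and let $x\notin Z$.

Choose a transcendence basis $u,v$ of $k(X_0)$ over $k$. No nonzero element of $k(X_0)$ has a zero or pole at $x$, and neither does $du\wedge dv$. Hence $a=u(x)$ and $b=v(x)$ are algebraically independent over $k$, and $s=u-a$, $t=v-b$ generate the maximal ideal $\mathfrak m\subset\mathcal O_{X,x}$.

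For any $(\alpha,\beta)\in\mathbb C^2$ there is therefore a $k$-derivation $\delta$ of $\mathbb C$ with $\delta a=-\alpha$ and $\delta b=-\beta$. It acts as $1\otimes\delta$ on $\mathcal O(U_0)\otimes_k\mathbb C$ for affine open $U_0\subset X_0$, and so on the sheaf $\mathcal O_X$ by the quotient rule. We have $\delta s=\alpha$, $\delta t=\beta$ and, by the Leibniz rule, $\delta(\mathfrak m^{m+1})\subset\mathfrak m^m$.

Let $f$ be a local equation of $C$ at $x$. Write $f\equiv F(s,t) \pmod{\mathfrak m^{m+1}}$, with $F$ a nonzero form of degree $m$. Then
$$\delta f\equiv G(s,t)\pmod{\mathfrak m^m},\qquad G=\alpha F_s+\beta F_t .$$
Let $\ell$ be a linear factor of $F$. If $F$ is a constant multiple of $\ell^m$, choose $(\alpha,\beta)$ with $\ell(\alpha,\beta)\ne0$. Otherwise choose $(\alpha,\beta)\ne(0,0)$ with $\ell(\alpha,\beta)=0$. In both cases $G\neq0$, and $\ell$ divides $G$ if $m\ge2$.

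For every unit $w$ we have $\delta(wf)\equiv w\,\delta f\pmod f$, and likewise at every point of $C$. So the derivatives of the local equations of $C$ glue to a section of $\mathcal O_X(C)|_C$. This section is nonzero, because $\delta f$ has order $m-1$ at $x$ and so is not divisible by $f$. Counting its zeros at $x$ gives
$$C^2\ \ge\ \dim_{\mathbb C}\mathcal O_{X,x}/(f,\delta f)\ \ge\ m(m-1).$$
The second inequality is the usual bound for a local intersection number, which is strict when the tangent cones share a line [Fu, §3.3]. For $m\ge2$ they share the line $\ell=0$. ∎

We also need a standard fact about moving curves of self-intersection zero.

**Lemma 2.** *If $X$ contains uncountably many curves with $C^2=0$ and $K\cdot C=2$, then $X$ admits a genus 2 fibration.*

*Proof.* The Hilbert scheme of $X$ is a countable union of projective varieties. So one of these curves, say $C$, belongs to a non-constant flat family $(C_t)$ over a smooth projective curve $T$, the normalisation of a curve in the Hilbert scheme. For $t$ outside a finite set $S$, the $C_t$ are distinct, reduced and irreducible. They are numerically equivalent to $C$, hence pairwise disjoint.

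Take two general fibres of a non-constant map $T\to\mathbb P^1$; they avoid $S$. The corresponding sums of curves $C_t$ are disjoint and linearly equivalent, so they define a morphism $X\to\mathbb P^1$. It contracts the $C_t$, since $C^2=0$. Let $X\to B$ be its Stein factorisation. All but finitely many fibres of $X\to B$ are smooth and irreducible, so some $C_t$ is a smooth fibre. Its genus is 2 by (G). ∎

*Proof of Theorem B.* Assume $K^2\ge2$. Let $x\notin Z$, and let $C$ be any curve through $x$, with $d$ and $m$ as before.

If $m\ge2$, then (H) and Lemma 1 give
$$d^2\ \ge\ K^2(m^2-m+1)\ \ge\ \tfrac34K^2m^2,\tag{3}$$
because $m^2-m+1-\frac34m^2=(\frac m2-1)^2$.

If $m=1$, they give $0\le C^2\le d^2/K^2$ and $d\neq0$. The value $d=1$ would force $C^2=0$, whereas $C^2+d$ is even by (G). So $d\ge2$.

Thus every quotient $d/m$ is at least $\sqrt{3/2}$, which proves (a).

Now let $K^2\ge6$. Every quotient is at least $\sqrt{9/2}>2$, except when $m=1$ and $d=2$. In that case $0\le C^2\le4/6$, so $C^2=0$. Hence $\varepsilon(K,x)\ge2$, with equality exactly when $x$ is a smooth point of a curve with $C^2=0$ and $K\cdot C=2$.

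If $X$ has a genus 2 fibration, its smooth fibres are such curves, so equality holds at a very general point. If it has none, there are only countably many such curves by Lemma 2, and a very general point lies on none of them. This proves (b). ∎

## 4. Two complements

### Only finitely many values occur

The chain (1) also shows that the strict transform of $C$ on the blow-up of $x$ has arithmetic genus at most 1. This lets us bound $m$.

We use Miyaoka's inequality [Mi, Theorem 1.3(i)]. Let $Y$ be a smooth complex projective surface of non-negative Kodaira dimension, not necessarily minimal, and let $\Gamma\subset Y$ be a curve of geometric genus $g$. Then for $0\le\alpha\le1$,
$$\frac{\alpha^2}{2}\,(\Gamma^2+3K_Y\cdot\Gamma-6g+6)-2\alpha\,(K_Y\cdot\Gamma-3g+3)+3c_2(Y)-K_Y^2\ \ge\ 0 .$$
For $\alpha=1$, adjunction turns this into
$$K_Y\cdot\Gamma\ \le\ 3c_2(Y)-K_Y^2+p_a(\Gamma)+3g-4.\tag{4}$$

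**Proposition C.** *In Theorem A(b) one always has $m\le54$.*

*Proof.* By Theorem A(c) we may assume $K^2=1$. Noether's inequality $K^2\ge2p_g-4$ gives $p_g\le2$, so $\chi(\mathcal O_X)\le3$. Let $Y$ be the blow-up of $X$ at $x$. Then $K_Y^2=0$, and Noether's formula gives $c_2(Y)=12\chi(\mathcal O_X)\le36$.

Let $\Gamma$ be the strict transform of the curve $C$ in Theorem A(b). Since $d=m-1$ and $C^2\le d^2$,
$$2p_a(\Gamma)=C^2+d+2-m(m-1)\le2 .$$
So $g\le p_a(\Gamma)\le1$. Now (4) gives $2m-1=d+m=K_Y\cdot\Gamma\le108$. ∎

We do not claim that this bound is sharp.

### Case (c)(ii) occurs

**Proposition D.** *There is a smooth surface $X$ with $K$ ample and $K^2=2$, and a point $x\in X$ with $\varepsilon(K,x)=2/3$.*

*Proof.* As in the weighted hypersurface example of [BS11, §5], we write down a singular curve and extend it to a smooth surface. In $\mathbb P=\mathbb P(1,1,2,2,3)$, with coordinates $s,t,u,v,z$, define $X$ by
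$$tz-uv=sA,\qquad z^2-u^3-v^3=sB,$$
where $A$ and $B$ are general forms of degrees 3 and 5. The singular locus of $\mathbb P$ consists of the line $s=t=z=0$ and the point $(0:0:0:0:1)$, and $X$ misses both. Put $C=X\cap\{s=0\}$ and $x=(0:1:0:0:0)$.

In the chart $t=1$, eliminating $z$ identifies $C$ with the plane quartic $u^2v^2=u^3+v^3$. This quartic is reduced and irreducible, since its two homogeneous parts are coprime and of consecutive degrees. It has a triple point at $x$, and by Bézout's theorem no other singular point.

There are finitely many points of $C$ with $t=0$, and at each of them $z\ne0$. The Jacobian determinant of the two equations with respect to $(t,z)$ equals $2z^2$ there, so these points are smooth. Thus $C$ is a reduced irreducible curve, smooth away from $x$.

It follows that $X$ is smooth along $C\setminus\{x\}$. At $x$, the linear parts $z-A(x)s$ and $-B(x)s$ of the two equations are independent, so $X$ is smooth there too. In the chart $s=1$, varying the coefficients of $s^3$ in $A$ and of $s^5$ in $B$ exhibits $X$ as a general fibre of a map $\mathbb A^4\to\mathbb A^2$. Hence $X$ is a smooth surface. It is irreducible, because each component meets $\{s=0\}$ in a curve and so contains $C$.

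By adjunction, $K=\mathcal O_X(4+6-9)=\mathcal O_X(1)$. So $K$ is ample, $C\in|K|$, and
$$K\cdot C=K^2=\frac{4\cdot6}{2\cdot2\cdot3}=2 .$$
The quotient of $C$ at $x$ is $2/3$. Every other curve $D$ through $x$ satisfies $K\cdot D=C\cdot D\ge3\operatorname{mult}_xD$. Hence $\varepsilon(K,x)=2/3$. ∎
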